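\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\wtC}{\widetilde{C}}
\newcommand{\wtG}{\widetilde{G}}
\newcommand{\wtU}{\widetilde{U}}
\DeclareMathOperator{\tdiv}{div}

\title{A short proof that internal displacements determine\\ an anisotropic elasticity tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

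\begin{document}
\maketitle

\begin{abstract}
Bal, Monard and Uhlmann showed that finitely many internal displacement fields satisfying two rank conditions determine a fully anisotropic elasticity tensor $C$, stably and up to a constant factor. We give a short proof. The pair $(C,\tdiv C)$ spans the kernel of a matrix filled with the strains and their first derivatives, and the remaining scalar function is found from a positive definite $3\times3$ system. We also shorten the construction of fields satisfying the rank conditions. Lipschitz stability in $W^{p,\infty}$ was originally stated for all $p\ge0$. We prove it for $p\ge1$, and show that at $p=0$ it holds with a logarithmic factor which cannot be removed.
\end{abstract}

\section{Introduction}

We study the recovery of an elasticity tensor $C$ on a smooth bounded domain $X\subset\Rm^3$ from interior values of finitely many solutions of
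\begin{align}
\nabla\cdot(C:\eps(\bu))=0\quad (X),\qquad \eps(\bu):=\tfrac12\big(\nabla\bu+(\nabla\bu)^T\big).
\label{eq:elast}
\end{align}
The problem arises in elastography, where displacements inside a tissue are imaged by ultrasound or magnetic resonance and its stiffness is sought.

Explicit inversions for isotropic media can be found in \cite{BO,BBIM}. For scalar equations, Bal and Uhlmann \cite{BU} recover the coefficients up to a common scalar function, and then obtain that function from an equation for its gradient. The case of a general tensor, with $21$ unknown components, is due to Bal, Monard and Uhlmann \cite{BMU}. A later approach views $C$ as a null vector of a differential operator built from the data, and gives $L^2$ estimates under different hypotheses \cite{ABMS,BKS}. To our knowledge, the theorems of \cite{BMU} have had no proof other than the original one.

That proof has three stages. The anisotropy is normalized to have determinant one and is expressed as a signed sum of cross products of twenty matrices. The scalar factor is then found by inverting a Gram matrix of stresses, and $\tdiv C$ by inverting a Gram matrix of strains. We keep the idea, due to \cite{BU,BMU}, of leaving a scalar factor for the end. The simplification comes from treating $\tdiv C$ as an independent unknown from the start, and from normalizing by the linear quantity $C_{1111}$. One linear solve then gives $C$ and $\tdiv C$ up to the same factor, and the definition of $\tdiv C$ is itself the equation for that factor.

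To fulfill the rank conditions we use the polynomial solutions and the Runge approximation, as in \cite{BU,BMU}; the same polynomials serve a boundary problem in \cite{DD}. The case-by-case rank computation of \cite{BMU} is replaced by the fact that only scalars commute with all symmetric matrices, and the local construction becomes a rescaling.

Precise statements, including a correction at the endpoint $p=0$, are collected in the next section.

\section{Main results}\label{sec:main}

\paragraph{Notation and standing assumptions.}
Let $S_3$ denote the symmetric $3\times3$ matrices. Let $\E$ be the $21$-dimensional space of tensors with $H_{ijkl}=H_{jikl}=H_{klij}$, and $\G$ the space of tensors with $G_{jkl}=G_{jlk}$. Summing over repeated lower indices, we write
\begin{align*}
(H:\eps)_{ij}&=H_{ijkl}\,\eps_{kl}, & (H\cdot\nabla\eps)_j&=H_{ijkl}\,\partial_i\eps_{kl},\\
(G:\eps)_j&=G_{jkl}\,\eps_{kl}, & (\tdiv C)_{jkl}&=\partial_iC_{ijkl}.
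\end{align*}
Transposes and determinants refer to fixed orthonormal coordinates on these spaces. An elasticity tensor is a Lipschitz map $C:\overline X\to\E$ which is \emph{positive}, in the sense that for some $\kappa>0$,
\begin{align}
\tfrac12\,E:C(x):E\ge\kappa\,|E|^2,\qquad x\in\overline X,\quad E\in S_3.
\label{eq:pos}
\end{align}
The data are $6+N$ solutions $\bu^{(m)}$ of \eqref{eq:elast}, known on an open set $\Omega\subset X$, with strains $\eps^{(m)}\in W^{1,\infty}(\Omega)$. Pointwise statements involving derivatives are meant almost everywhere.

Since $C$ and its constant multiples have the same solutions, one number must be prescribed on each component of $\Omega$. We therefore take $\Omega$ connected, and fix $x_0\in\overline\Omega$ and a smooth function $\nu>0$, homogeneous of degree one on the cone of positive tensors. The prescribed number is $\nu(C(x_0))$. In \cite{BMU}, $\nu$ is the sixth root of the determinant of the Voigt matrix. For the estimates, we assume that any two points of $\Omega$ are joined in $\Omega$ by a path of length at most some $d<\infty$, as is the case for a Lipschitz domain. These conditions on $\Omega$ are implicit in \cite{BMU}, where the scalar factor is also obtained by integrating its gradient.

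\paragraph{Main results.} The rank conditions are the following.

\begin{hypothesis}\label{hyp}
There are constants $c_0,c_1>0$ such that, throughout $\Omega$:
\begin{itemize}
\item[A.] $\det(\eps^{(1)},\dots,\eps^{(6)})\ge c_0$. In particular, $\eps^{(m)}=\sum_{n=1}^6\mu_{mn}\eps^{(n)}$ for $m>6$, with uniquely determined functions $\mu_{mn}$.
\item[B.] The squares of the $20\times20$ minors of the linear map $M(x):\E\to(\Rm^3)^N$,
\[
MH=(M_mH)_{m>6},\qquad M_mH:=\sum_{n=1}^6(H:\eps^{(n)})\nabla\mu_{mn},
\]
add up to at least $c_1$. In particular, $\dim\ker M\le1$.
\end{itemize}
\end{hypothesis}

In Voigt coordinates this is \cite[Hypothesis 2.2]{BMU}: the $3N$ rows of $M$ are the constraint matrices used there, and the minors are the components of their cross products. Other coordinates only change $c_0$ and $c_1$.

We work instead with the linear map $L(x):\E\times\G\to(\Rm^3)^{6+N}$ whose components are
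\[
L_m(H,G):=H\cdot\nabla\eps^{(m)}+G:\eps^{(m)},\qquad 1\le m\le 6+N .
\]
Its entries are linear in the strains and their first derivatives. By the product rule, \eqref{eq:elast} says exactly that
\begin{align}
LU=0,\qquad U:=(C,\tdiv C).
\label{eq:LU}
\end{align}

\begin{lemma}\label{lem:ker}
At a point where Hypothesis \ref{hyp}.A holds, $(H,G)\mapsto H$ is an isomorphism from $\ker L$ onto $\ker M$.
\end{lemma}

Primes will denote objects attached to a second tensor $C'$. We abbreviate $\|\cdot\|_p=\|\cdot\|_{W^{p,\infty}(\Omega)}$ and set
\[
\delta_p:=\sum_{m=1}^{6+N}\|\eps^{(m)}-\eps'^{(m)}\|_{p+1}.
\]

\begin{theorem}\label{thm:main}
Under Hypothesis \ref{hyp}, the strains on $\Omega$ and the number $\nu(C(x_0))$ determine $C$ on $\Omega$, through the explicit formulas \eqref{eq:Utilde} and \eqref{eq:tau}.

Suppose that $C$ and $C'$ satisfy \eqref{eq:pos}, that both families of solutions satisfy Hypothesis \ref{hyp}, and that $\nu(C(x_0))=\nu(C'(x_0))$. Let $\Lambda$ bound $\|C\|_0$, $\|C'\|_0$ and the norms $\|\cdot\|_{p+1}$ of all the strains. Then
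\begin{align}
\|C-C'\|_p+\|\tdiv C-\tdiv C'\|_p&\le K\delta_p\qquad\text{if }p\ge1,\label{eq:stab}\\
\|U/C_{1111}-U'/C'_{1111}\|_p&\le K\delta_p\qquad\text{if }p\ge0,\label{eq:stabtilde}
\end{align}
where $K$ depends only on $p,N,\kappa,\Lambda,c_0,c_1,\nu$ and $d$.
\end{theorem}

In \cite[Theorem 2.5]{BMU}, estimate \eqref{eq:stab} is stated for $p=0$ as well. The argument given there differentiates the anisotropy to reach the scalar factor, so it covers only $p\ge1$. If $K$ may depend arbitrarily on the two tensors and their solutions, the case $p=0$ is a restatement of uniqueness. With a constant controlled by a priori bounds it is false, and the sharp replacement is as follows.

\begin{proposition}\label{prop:end}
\begin{itemize}
\item[(i)] In the setting of Theorem \ref{thm:main} with $p=0$, let $\Omega$ be a Lipschitz domain. Then
\[
\|C-C'\|_0+\|\tdiv C-\tdiv C'\|_0\le K\,\delta_0\log(e+1/\delta_0),
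\]
where $K$ now also depends on $\Omega$, $\|C\|_1$ and $\|C'\|_1$.
\item[(ii)] Let $\Omega=X$ be a unit ball and let $k\ge2$. There are a constant tensor $C$, smooth tensors $C'\to C$ in $\C^k(\overline X)$, and solutions satisfying the assumptions of (i) with fixed constants, such that $0<\delta_0\to0$ and
\[
\|C-C'\|_0\ge c\,\delta_0\log(e+1/\delta_0)\qquad\text{for some } c>0 .
\]
\end{itemize}
\end{proposition}

The last result gives cases in which the hypotheses can be met. It contains \cite[Theorem 2.7]{BMU}, where $\C^3$ takes the place of $\C^{1,\alpha}$. We say that $C$ has the \emph{Runge property} if every solution on a ball compactly contained in $X$ is, on each smaller concentric ball, an $L^2$ limit of solutions belonging to $H^1(X)$.

\begin{theorem}\label{thm:recons}
Let $0<\alpha<1$, $C\in\C^{1,\alpha}(\overline X)$ and $N=15$. In each of the following cases, the solutions generated by a non-empty open set of boundary values in $\C^{2,\alpha}(\partial X)$ satisfy Hypothesis \ref{hyp} on $\Omega$, so that Theorem \ref{thm:main} applies.
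\begin{itemize}
\item[(i)] $C$ is close enough in $\C^{1,\alpha}(\overline X)$ to a given constant positive tensor $C_0$, and $\Omega=X$.
\item[(ii)] $C$ has the Runge property, and $\Omega$ is a small enough ball around any given point of $X$.
\end{itemize}
\end{theorem}

\paragraph{Outline.} Lemma \ref{lem:ker} is proved in Section \ref{sec:lemma} and Theorem \ref{thm:main} in Section \ref{sec:algo}; these two sections use no outside result. Section \ref{sec:recons} proves Theorem \ref{thm:recons}, and Section \ref{sec:end} proves Proposition \ref{prop:end}.

\section{Proof of Lemma \ref{lem:ker}}\label{sec:lemma}

Differentiating $\eps^{(m)}=\sum_n\mu_{mn}\eps^{(n)}$ gives
\begin{align}
L_m(H,G)=\sum_{n=1}^6\mu_{mn}L_n(H,G)+M_mH,\qquad m>6.
\label{eq:rows}
\end{align}
Since $\eps^{(1)},\dots,\eps^{(6)}$ is a basis of $S_3$, each $H$ has exactly one $G$ for which $L_n(H,G)=0$ for all $n\le6$. By \eqref{eq:rows}, this pair lies in $\ker L$ if and only if $MH=0$. \qed

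\section{Reconstruction formulas and their stability}\label{sec:algo}

Put $\tau:=C_{1111}$, so that $\tau\ge2\kappa$ by \eqref{eq:pos}, and write $U=\tau\wtU$ with $\wtU=(\wtC,\wtG)$.

\subsection{Recovering the anisotropy and the divergence together}

Let $\ell\in\E\times\G$ be the vector with $\ell\cdot(H,G)=H_{1111}$, and set
\[
Q:=L^TL+\ell\,\ell^T .
\]
By \eqref{eq:LU}, Lemma \ref{lem:ker} and Hypothesis \ref{hyp}.B, we have $\ker M=\Rm C$, and $\ker L$ is a line on which $\ell$ does not vanish. Hence $Q$ is positive definite. From $L\wtU=0$ and $\ell\cdot\wtU=1$ we get $Q\wtU=\ell$, that is,
\begin{align}
\wtU=Q^{-1}\ell .
\label{eq:Utilde}
\end{align}

The invertibility of $Q$ used only the values of $(\eps^{(m)},\nabla\eps^{(m)},C)$ at one point, subject to \eqref{eq:pos}, the two inequalities of Hypothesis \ref{hyp}, and $MC=0$. With the bound $\Lambda$, these conditions define a compact set of values. Therefore $\|Q^{-1}\|_0\le K$.

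\subsection{Recovering the scalar factor}

By definition, $\tdiv(\tau\wtC)=\tau\wtG$. Put $\Gamma_{ki}:=\wtC_{i1k1}$, $g_k:=\wtG_{1k1}$ and $(\tdiv\Gamma)_k:=\partial_i\Gamma_{ki}$. The components $(1,k,1)$ of this identity read
\begin{align}
\Gamma\,\nabla\log\tau=g-\tdiv\Gamma .
\label{eq:Gamma}
\end{align}
Taking for $E$ in \eqref{eq:pos} the symmetric part of $\xi\otimes\be_1$, we find $\xi\cdot\Gamma\xi\ge\kappa|\xi|^2/\tau$. Thus $\|\Gamma^{-1}\|_0\le K$, and
\begin{align}
\nabla\log\tau=\Gamma^{-1}(g-\tdiv\Gamma),\qquad \tau(x_0)=\frac{\nu(C(x_0))}{\nu(\wtC(x_0))}.
\label{eq:tau}
\end{align}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\paragraph{Uniqueness.} The strains determine $\wtU$ by \eqref{eq:Utilde}. As $\Omega$ is connected, \eqref{eq:tau} then determines $\tau$, and $C=\tau\wtC$.

\paragraph{Stability.} Call a quantity $f$ \emph{$q$-stable} if $\|f\|_q+\|f'\|_q\le K$ and $\|f-f'\|_q\le K\delta_p$. By the product and chain rules, this property is preserved by sums, products and exponentials. It is also preserved by inverting matrices whose inverses are bounded by $K$, because $\partial(f^{-1})=-f^{-1}(\partial f)f^{-1}$ and $f^{-1}-f'^{-1}=f^{-1}(f'-f)f'^{-1}$.

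The matrix $L$ is $p$-stable. Hence so are $Q$ and $\wtU=Q^{-1}\ell$, which is \eqref{eq:stabtilde}. Let $w:=\log\tau-\log\tau'$. The tensors $\wtC$ and $\wtC'$ are continuous on $\overline\Omega$, with values in a fixed compact set of positive tensors, on which $\log\nu$ is Lipschitz. So \eqref{eq:tau} and \eqref{eq:stabtilde} give
\begin{align}
|w(x_0)|\le K\delta_0 .
\label{eq:w0}
\end{align}
If $p\ge1$, then $\nabla\log\tau$ is $(p-1)$-stable by \eqref{eq:tau}. Since $\log\tau$ and $\log\tau'$ are bounded and $\|w\|_0\le|w(x_0)|+d\,\|\nabla w\|_0$, the function $\log\tau$ is $p$-stable. Hence so is $U=e^{\log\tau}\,\wtU$, which is \eqref{eq:stab}. \qed

\begin{remark}
If the anisotropy $\wtC=\wtC'\in W^{p+1,\infty}(\Omega)$ is known, then $\nabla\log\tau$ is $p$-stable, with $K$ depending also on $\|\wtC\|_{p+1}$. This gives $\|\tau-\tau'\|_{p+1}\le K\delta_p$ for all $p\ge0$, as in \cite[Remark 2.6]{BMU}. If $C$ is known to take values in a subspace of $\E$, for instance the transversely isotropic tensors with a given axis, the proof applies with that subspace in place of $\E$, and its dimension minus one in place of $20$.
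\end{remark}

\begin{remark}
The compactness argument can be made explicit. By the Cauchy--Binet formula, $\det Q$ is the sum of the squared maximal minors of $L$ bordered by the row $\ell^T$. Keep those containing this row and the rows of $L_1,\dots,L_6$. By \eqref{eq:rows}, each equals, up to sign and a fixed factor, $\det(\eps^{(1)},\dots,\eps^{(6)})^3$ times the $1111$ component of the cross product of twenty rows of $M$. That cross product is a multiple of $C$, so $\det Q\ge c\,c_0^6c_1(\kappa/\Lambda)^2$. The constant in \eqref{eq:stabtilde} thus grows polynomially in $\Lambda$, $1/\kappa$, $1/c_0$ and $1/c_1$.
\end{remark}

\section{Fulfilling Hypothesis \ref{hyp}}\label{sec:recons}

\subsection{Constant tensors}\label{sec:const}

Let $C_0$ be constant and positive. Every linear field $x_iE_i$, with $E_1,E_2,E_3\in S_3$, is the strain of the quadratic displacement
\[
u_k=(E_i)_{kl}\,x_ix_l-\tfrac12\,x\cdot E_kx .
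\]
This displacement solves \eqref{eq:elast} if and only if the three equations $(C_0)_{ijkl}(E_i)_{kl}=0$ hold. They are independent, since $E\mapsto C_0:E$ maps $S_3$ onto itself, so they leave a space of dimension $15$. Let $\bu^{(7)},\dots,\bu^{(21)}$ be a basis of it, and let $\bu^{(1)},\dots,\bu^{(6)}$ be the fields $x\mapsto Ex$, with $E$ running through a positively oriented basis of $S_3$.

We claim that these solutions satisfy Hypothesis \ref{hyp} on $\Rm^3$. Part A is clear, and $M_mH=H\cdot\nabla\eps^{(m)}$ does not depend on $x$. Let $MH=0$. Then the linear map $(E_i)\mapsto H_{ijkl}(E_i)_{kl}$ vanishes on the kernel of $(E_i)\mapsto(C_0)_{ijkl}(E_i)_{kl}$, and so factors through the latter map. In other words, there is a $3\times3$ matrix $T$ such that
\[
H:E=(C_0:E)\,T\qquad\text{for all }E\in S_3 .
\]
Thus $\sigma T$ is symmetric for every $\sigma\in S_3$. The choice $\sigma=I$ shows that $T$ is symmetric, and then $\sigma T=T\sigma$ for all $\sigma\in S_3$. Hence $T$ is scalar and $H\in\Rm C_0$, which proves part B.

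\subsection{Proof of Theorem \ref{thm:recons}}

We use two standard consequences of Schauder theory for strongly elliptic systems \cite{ADN,GM}.
\begin{itemize}
\item[(S1)] For $C=C_0$ constant and positive, $\bu\mapsto(\nabla\cdot(C:\eps(\bu)),\bu|_{\partial X})$ is an isomorphism from $\C^{2,\alpha}(\overline X)$ onto $\C^{0,\alpha}(\overline X)\times\C^{2,\alpha}(\partial X)$. By a Neumann series, the same holds for $C$ near $C_0$ in $\C^{1,\alpha}(\overline X)$, and the inverse depends continuously on $C$.
\item[(S2)] For $C\in\C^{1,\alpha}$ positive and balls $B'\Subset B$, every $H^1$ solution on $B$ satisfies $\|\bu\|_{\C^2(\overline{B'})}\le K\|\bu\|_{L^2(B)}$.
\end{itemize}
Note also that, on a compact set, Hypothesis \ref{hyp} survives small $\C^2$ perturbations of the displacements, with $c_0$ and $c_1$ halved.

\paragraph{Near-constant tensors.} If $C$ is close to $C_0$ and the boundary values are close to those of the polynomials of Section \ref{sec:const}, then by (S1) the solutions are close to these polynomials in $\C^2(\overline X)$. This proves (i).

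\paragraph{Tensors with the Runge property.} Fix $a\in X$. As $r\to0$, the tensor $y\mapsto C(a+ry)$ tends to $C(a)$ in $\C^{1,\alpha}$ on the closed unit ball. For small $r$, part (i) provides solutions $\bv^{(m)}$ for this tensor which satisfy Hypothesis \ref{hyp} there. The fields $r\,\bv^{(m)}((x-a)/r)$ solve the system for $C$ on $B_r(a)$. They still satisfy the hypothesis, since the rescaling preserves the strains and multiplies $M$ by $1/r$.

Approximate these fields in $L^2(B_{r/2}(a))$ by solutions on $X$. By (S2), the approximation holds in $\C^2$ on the closure of $\Omega:=B_{r/4}(a)$. So some boundary values in $H^{1/2}(\partial X)$ generate solutions satisfying Hypothesis \ref{hyp} on $\overline\Omega$. The set of such values is open in $H^{1/2}(\partial X)$, by the energy estimate and (S2). As smooth functions are dense, it meets $\C^{2,\alpha}(\partial X)$ in a non-empty open set. This proves (ii). \qed

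\section{The endpoint $p=0$: proof of Proposition \ref{prop:end}}\label{sec:end}

\subsection{The logarithmic estimate}

Let $w=\log\tau-\log\tau'$ as before. Subtracting the two versions of \eqref{eq:Gamma} gives
\[
\Gamma\nabla w=(g-g')-\tdiv(\Gamma-\Gamma')-(\Gamma-\Gamma')\nabla\log\tau' .
\]
Set $F:=-\Gamma^{-1}(\Gamma-\Gamma')$. By \eqref{eq:stabtilde} and the Lipschitz bounds on $C$ and $C'$,
\[
\nabla w=f+\tdiv F,\qquad \|f\|_0+\|F\|_0\le K\delta_0,\qquad\|\nabla w\|_0\le K .
\]
The Lipschitz domain $\Omega$ is a finite union of domains $D$, each star-shaped with respect to a ball $B$ \cite[\S1.1.9]{Ma}. As in Sobolev's integral representation, take $\phi\in\C_c^\infty(B)$ of integral one, and for $x\in D$ and $0\le t\le1$ put
\[
h(t):=\int w(x+t(y-x))\,\phi(y)\,dy .
\]
Then $h(0)=w(x)$, the value $h(1)$ does not depend on $x$, and
\[
\frac{dh}{dt}=\int\nabla w(x+t(y-x))\cdot(y-x)\,\phi(y)\,dy .
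\]
This derivative is bounded by $K$. Inserting $\nabla w=f+\tdiv F$ and integrating by parts in $y$ shows that it is also bounded by $K\delta_0/t$. The oscillation of $w$ on $D$ is therefore at most
\[
K\int_0^1\min(1,\delta_0/t)\,dt\le K\delta_0\log(e+1/\delta_0).
\]
Since $\Omega$ is connected, \eqref{eq:w0} gives the same bound for $\|w\|_0$. Part (i) follows from \eqref{eq:stabtilde} and $U-U'=\tau(\wtU-\wtU')+(\tau-\tau')\wtU'$. \qed

\subsection{A counterexample to the Lipschitz estimate}

We perturb a constant tensor by a logarithmic multiple of itself, singular just outside $X$, and correct the perturbation by a bounded term so that it has no divergence. Logarithms are the classical obstruction to sup-norm estimates between derivatives of equal order; see \cite{dLM}.

\paragraph{Step 1. The perturbation.} Identify a totally symmetric $H\in\E$ with the quartic form $H[\zeta]=H_{ijkl}\zeta_i\zeta_j\zeta_k\zeta_l$. Let $C[\zeta]=|\zeta|^4$. This tensor is positive, because $C:E=\frac13(2E+(\operatorname{tr}E)I)$. Let $\bu^{(m)}$ be its polynomial solutions from Section \ref{sec:const}.

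On $\{x_1>0\}$, let $(r,\theta)$ be the polar coordinates of $(x_1,x_2)$. With $D_\zeta:=\zeta_1\partial_2-\zeta_2\partial_1$, define
\[
H[\zeta]:=\tfrac1{24}D_\zeta^4(r^4\log r)+\zeta_3^2\,D_\zeta^2(r^2\log r)+\zeta_3^4\log r .
\]
The operator $\partial_{x_i}\partial_{\zeta_i}$ annihilates each term, so $\tdiv H=0$. Moreover $D_\zeta^4r^4=24(\zeta_1^2+\zeta_2^2)^2$ and $D_\zeta^2r^2=2(\zeta_1^2+\zeta_2^2)$, while the terms in which a derivative falls on $\log r$ are homogeneous of degree zero. Hence
\[
H=(\log r)\,C+H_0(\theta),\qquad H_{3333}=\log r,
\]
with $H_0$ smooth on $[-\frac\pi2,\frac\pi2]$.

\paragraph{Step 2. Correctors with bounded second derivatives.} Each $\nabla\eps^{(m)}$ is constant and $C\cdot\nabla\eps^{(m)}=0$, so $H\cdot\nabla\eps^{(m)}$ is a smooth function of $\theta$ alone. For $\bv^{(m)}=r^2V^{(m)}(\theta)$, the equation
\begin{align}
\nabla\cdot(C:\eps(\bv^{(m)}))=-H\cdot\nabla\eps^{(m)}
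\label{eq:corr}
\end{align}
is a linear second-order ordinary differential system for $V^{(m)}$. Its leading coefficient is the positive definite matrix $(C_{ijkl}\omega_i\omega_l)_{jk}$, where $\omega=(-\sin\theta,\cos\theta,0)$. It therefore has a smooth solution on $[-\frac\pi2,\frac\pi2]$.

Let $X$ be the unit ball centered at $\be_1$. For small $\eta>0$, put $H_\eta:=H(\cdot+\eta\be_1)$ and $\bv^{(m)}_\eta:=\bv^{(m)}(\cdot+\eta\be_1)$. These still satisfy \eqref{eq:corr}, whose right-hand side is now $-\nabla\cdot(H_\eta:\eps^{(m)})$. By homogeneity, on $\overline X$,
\[
\|H_\eta\|_{\C^j}\le K_j\eta^{-j}\quad(j\ge1),\qquad\|\bv^{(m)}_\eta\|_{\C^2}\le K,\qquad\|\bv^{(m)}_\eta\|_{\C^3}\le K\eta^{-1}.
\]

\paragraph{Step 3. Exact solutions.} Let $t:=\eta^{k+1}\le\eta^3$ and $C':=C+tH_\eta$, so that $C'\to C$ in $\C^k(\overline X)$ as $\eta\to0$. Let $\bu'^{(m)}$ be the solution for $C'$ which equals $\bu^{(m)}+t\bv^{(m)}_\eta$ on $\partial X$. The difference $\bz:=\bu'^{(m)}-\bu^{(m)}-t\bv^{(m)}_\eta$ vanishes on $\partial X$, and by \eqref{eq:corr},
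\[
\nabla\cdot(C':\eps(\bz))=-t^2\,\nabla\cdot(H_\eta:\eps(\bv^{(m)}_\eta)).
\]
Then (S1) gives $\|\bz\|_{\C^2}\le Kt^2\eta^{-3}\le Kt$, whence $\delta_0\le Kt$. In particular, Hypothesis \ref{hyp} and the a priori bounds hold with fixed constants for small $\eta$.

Finally, replace $C'$ by $\lambda C'$ with $\lambda:=\nu(C(x_0))/\nu(C'(x_0))\to1$. This enforces the normalization and leaves the solutions unchanged. The component $C_{3333}$ is constant, whereas $\lambda C'_{3333}$ has oscillation $\lambda t\log((2+\eta)/\eta)$ on $X$. So $\delta_0>0$ by uniqueness, and for small $\eta$, with constants depending on $k$,
\[
\|C-\lambda C'\|_0\ge c\,t\log(1/t)\ge c'\,\delta_0\log(e+1/\delta_0).
\]
The last step uses $\delta_0\le Kt$ and the fact that $\delta\log(e+1/\delta)$ is increasing. This proves (ii). \qed

\end{document}
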